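\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\BA{\mathbb A}
\def\cO{\mathcal O}
\def\s{\sigma}
\def\t{\tau}
\def\o{\omega}
\def\hT{\hat T}
\newcommand\qed{{\hspace*{\fill}$\Box$}\medskip}
\newcommand\proof{\noindent{\em Proof}.\hspace{2mm}}
\newcommand\rem{\noindent{\em Remark}.\hspace{2mm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Tangential varieties of minimal degree\\ and Freudenthal's magic square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Landsberg and Manivel showed that the varieties in the third row of the magic
square have quartic tangential hypersurfaces, whose equations generalize the
discriminant of a cubic. We prove a converse for arbitrary projective
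varieties, and extend it to every codimension. A tangential variety of
codimension $c$, other than a cubic hypersurface, has degree at least $2c+2$,
and we classify the cases of equality. In particular, every tangential variety
of degree four is a cone over a generalized discriminant hypersurface.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

\subsection{The third row}

Let $X\subset\PP V$ be an irreducible complex projective variety, not
contained in a hyperplane. Its {\it tangential variety} $\t(X)$ is the closure
of the union of the tangent spaces at smooth points. It lies in the {\it secant
variety} $\s(X)$. For the twisted cubic, $\t(X)$ is the quartic surface defined
by the discriminant of a binary cubic.

Let $\BA$ be a complex composition algebra. The third row of the geometric
magic square consists of the varieties $G_w(\BA^3,\BA^6)$, namely
$$G_\o(3,6),\qquad G(3,6),\qquad \mathbb S_{12},\qquad E_7/P_7 .$$
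The main theorem of Landsberg and Manivel \cite{lm} shows that they are built
from the determinant $C$ of the Jordan algebra ${\cal J}_3(\BA)$ as the twisted
cubic is built from $a^3$. They are parametrized by
\begin{equation}\label{phi}
w\mapsto (1:w:dC_w:C(w)),
\end{equation}
and their tangential varieties are quartic hypersurfaces, given by the formula
for the discriminant with $C$ in place of the cube. The same holds for the
product $\PP^1\times Q^m$ of a line and a smooth quadric. These varieties,
together with the twisted cubic, are called {\it subadjoint}.

\subsection{The discriminant and its converse}

The construction of \cite{lm} starts from a group and an invariant cubic. We
show that both are forced by the degree of $\t(X)$. Nothing is assumed on the
singularities of $X$, on its dimension, or on the number of tangent spaces
through a point of $\t(X)$. Moreover, the quartics are the first case of a
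classification in all codimensions, similar to that of del Pezzo and Bertini.
Consider the following chart.

\begin{center}\begin{tabular}{|c|l|c|}\hline
type & \hfil $X_0$ & codim $\t(X_0)$\\ \hline
I & $G_w(\BA^3,\BA^6)$ & $1$\\
II & $\PP^1\times Q^m\subset\PP^{2m+3}$, $m\ge 2$ & $1$\\
III & rational normal scrolls $S(a_1,\dots,a_k)$, & $\sum(a_j-1)-1$\\
 & \quad with all $a_j\ge2$, except the conic & \\
IV & $\PP^2\times\PP^3\subset\PP^{11}$, its irreducible hyperplane sections, & $2$\\
 & \quad the projection of $v_2(\PP^3)$ from one of its points & \\ \hline
\end{tabular}\end{center}

Our main theorem is:

\medskip
{\em Let $X\subset\PP V$ be irreducible and nondegenerate. Suppose that $\t(X)$
has codimension $c\ge1$ and is not a cubic hypersurface. Then
$$\deg\t(X)\ge 2c+2 .$$
Equality holds if and only if there is a subspace $R\subset V$, possibly zero,
such that $X$ projects onto a variety $X_0\subset\PP(V/R)$ of the chart, and
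$\t(X)$ is the cone over $\t(X_0)$ with vertex $\PP R$.

In particular, $\t(X)$ has degree four if and only if it is a cone, with
possibly empty vertex, over the tangential quartic of a subadjoint variety.}
\medskip

Thus, if equality holds and $\t(X)$ is not a cone, $X$ itself is in the chart.
For smooth $X$ we show in \S 6 that cones cannot occur in types I and II. This
singles out the third row:

\medskip
{\em The four varieties $G_w(\BA^3,\BA^6)$ are the only smooth projective
varieties which have a tangential variety of degree four and admit no morphism
onto $\PP^1$.}
\medskip

The closest earlier work is that of Hernandez Gomez and Russo \cite{hr}. When
$\t(X)\ne\s(X)$ they bound $\deg\t(X)$ below by a linear function of $c$, and
they study the extremal cases in small dimension or codimension, or under a
smoothness assumption. Our contribution is the classification in general,
rather than the inequality. The use of inner projections follows Ciliberto and
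Russo \cite{cr}, who treated secant varieties. Pirio and Russo \cite{pr} found
quartic cones as the tangential varieties of twisted cubics over Jordan
algebras with a radical. The recent preprint \cite{leg} characterizes the
subadjoint varieties among Legendrian varieties by the condition that the dual
have degree four. The dual of a nondegenerate Legendrian variety is isomorphic
to its tangential variety and is not a cone, so this is a special case of our
theorem. Here the symplectic form is not given, and we extract it from the
quartic in \S 3.

\subsection{Notation}

We write $\t=\t(X)$, $\s=\s(X)$ and $n=\dim X$. A hat denotes an affine cone.
For a smooth point $x\in\hat X$, $\hT_x$ is the affine tangent space and
$\hT^{(k)}_x$ is the $k$-th osculating space. At a general point these spaces
increase strictly until they reach $V$. Images under rational maps are always
taken to be closed. The formation of $\t$, of $\s$ and of the general
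osculating spaces commutes with linear projections.

Let $x(u)$, $u\in\CC^{n+1}$, be a local parametrization of $\hat X$. The second
fundamental form $II:S^2\hT_x\to V/\hT_x$ is induced by $D^2x$, and
$II(x,\cdot)=0$. The map $(u,t)\mapsto v=Dx(t)$ dominates $\hat\t$, so for
general $(x,v)$,
\begin{equation}\label{tan}
\hT_v\t=\hT_x+II(v,\hT_x)\subset\hT^{(2)}_x .
\end{equation}
We let $|II_x|$, $|III_x|$, $|IV_x|$ denote the spaces of leading forms of the
hyperplane sections of multiplicity $2$, $3$, $4$ at $x$. At a general point,
the partial derivatives of the members of each space belong to the preceding
one. This is Cartan's {\it prolongation property}, see \cite{gh}.

A subadjoint variety is cut out by quadrics. Its third fundamental form is a
single cubic $C$, and $|II|$ is spanned by the derivatives of $C$. The cubic is
$a^3$ for the twisted cubic. For $\PP^1\times Q^m$, which is parametrized by
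$(1,b)\otimes(1,y,q(y))$, it is $b\,q(y)$, with $q$ of rank $m$. For
$G_w(\BA^3,\BA^6)$ it is the determinant in \eqref{phi}, which is irreducible.
The twisted cubic $S(3)$ and $\PP^1\times Q^1=S(2,2)$ are listed under type III.

\section{The cuspidal edge}

The tangent surface of a space curve has cusps along the curve. We show that
$\t$ has a similar singularity along $X$ whenever $\t\ne\s$.

\subsection{Hypersurfaces}

The first lemma is a version, for possibly singular $X$, of the criterion for
$\t\neq\s$ by third derivatives studied in \cite{gh,lan}.

\begin{lemm}\label{third}
Suppose that $\t$ is a hypersurface and $\t\ne\s$. Then a general germ of curve
$x(s)$ in $\hat X$ satisfies $x'''\notin\hT_{x'}\t$.
\end{lemm}

\proof We work on a small open set of pairs $(u,t)$ where \eqref{tan} holds.
Let $H\in V^*$ be an equation of $\hT_v\t$, and put $A=H\circ D^2x$ and
$K=H\circ D^3x$. Then $H\circ Dx=0$ and $t\in\ker A$. A curve with $x'=v$ has
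$H(x''')=K(t,t,t)$. Suppose that this vanishes for all $(u,t)$.

If $k\in\ker A$ is small, $H$ is also the tangent hyperplane at $(u,t+k)$. So
the cubic $K$ vanishes on $\ker A$, and hence $K(t,t,\ker A)=0$. We can
therefore solve
$$A(a,\cdot)+K(t,t,\cdot)=0 .$$
After shrinking the open set, we may take $a=a(u,t)$ holomorphic.

Consider the solutions of $\dot u=t$, $\dot t=a(u,t)$. The hyperplane
$\ker H$ is spanned by the vectors $Dx(w)$ and $D^2x(t,w)$, for
$w\in\CC^{n+1}$. On their derivatives along a solution, $H$ takes the values
$A(t,w)=0$ and $K(t,t,w)+A(a,w)=0$. Thus $\ker H$ is constant along the
solution. By biduality, the contact locus of a general tangent hyperplane is a
linear subspace of $\hat\t$. It contains $x'(s)$ for all $s$, so it contains
$x(s)-x(0)$.

Since $u(s)=u+st+O(s^2)$, the map $(u,t)\mapsto(u,u(s))$ is a local isomorphism
for small $s\ne0$. Hence $y-x\in\hat\t$ for an open set of pairs in
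$\hat X\times\hat X$. This gives $\s=\t$, a contradiction.\qed

Let $x$ be general, and let $\Sigma_x\subset V$ be the closure of the set of
second derivatives $x''$ of curves in $\hat X$ through $x$. It is an irreducible
cone which spans $\hT_x^{(2)}$, and its general tangent space is \eqref{tan}.
So if $\t$ is a hypersurface, $\Sigma_x$ is defined by one irreducible form
$g_x$.

\begin{lemm}\label{square}
Suppose that $\t=\{F=0\}$ is a hypersurface and $\t\ne\s$. Let $B$ be the
leading term of $F$ at a general point $x\in\hat X$. Then $g_x^2$ divides $B$.
\end{lemm}

\proof Let $e=\deg B\geq 1$, and take a general curve through $x$. The arc
$$\gamma(s)=x(s)-s\,x'(s)=x-\frac{s^2}{2}\Bigl(x''+\frac{2s}{3}x'''+O(s^2)\Bigr)$$
lies in $\hat\t$. The terms of order $2e$ and $2e+1$ in $F(\gamma(s))=0$ give
$$B(x'')=0,\qquad dB_{x''}(x''')=0 .$$
For $s\ne0$, the form
$dF_{\gamma(s)}=(-s^2/2)^{e-1}(dB_{x''}+O(s))$ vanishes on
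$\hT_{x(s)}+II(x'(s),\hT_{x(s)})$. In the limit, $dB_{x''}$ vanishes on the
hyperplane $\hT_{x'}\t$. By Lemma \ref{third}, this hyperplane and $x'''$ span
$V$. So both $B$ and $dB$ vanish at a general point of $\Sigma_x$.\qed

\subsection{Degrees}

\begin{prop}\label{bound}
Suppose that $\t\ne\s$, and let $c$ be the codimension of $\t$.
\begin{enumerate}
\item $\deg\t\ge2c+2$.
\item If $\dim\hT_x^{(2)}>\dim\hat\t$ for general $x$, then $\deg\t\ge4c+4$.
\item Let $\deg\t=2c+2$ and $c\ge2$, and let $X'$ be the projection of $X$ from
one of its general points. Then $\t(X')\ne\s(X')$, and $\t$ maps birationally
onto $\t(X')$, which has degree $2c$.
\end{enumerate}
\end{prop}

\proof Let $e$ be the multiplicity of $\t$ at a general point $x$ of $X$. We
claim that $e\ge2$, and that $e\ge4$ in case 2. For $c=1$ this follows from
Lemma \ref{square}, since in case 2 the form $g_x$ is not linear. For $c>1$,
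take a general linear projection that maps $\t$ to a hypersurface. It preserves
the multiplicity at $x$ and maps $\s$ onto the target. In case 2 it also maps
$\hT_x^{(2)}$ onto the target. This proves the claim.

If $c=1$, a general secant line is not contained in $\t$, so $\deg\t\ge2e$.

Let $c\ge2$, and let $\pi$ be the projection from a general $p\in X$. The vertex
of a proper subvariety of $\PP V$ is a proper linear subspace, so it does not
contain $p$. Thus $\pi$ is generically finite on $\t$, and also on $\s$ unless
$\s=\PP V$. In either case $\t(X')\ne\s(X')$. The hypothesis of 2 passes to
$X'$, because $p\notin\hT_x^{(2)}$ unless $\hT_x^{(2)}=V$. All three assertions
now follow by induction from
$$\deg\t=e+\deg(\pi|_\t)\deg\t(X').$$
\qed

\rem The second bound is also attained. For $v_3(\PP^2)\subset\PP^9$ one has
$c=5$ and $\deg\t=24$.

\subsection{Scrolls}

Let $e_j(z)$ parametrize a rational normal curve of degree $a_j\ge1$. The cone
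over $S(a_1,\dots,a_k)$ consists of the vectors $\sum w_je_j(z)$ in
$\bigoplus\CC^{a_j+1}$. The tangent space at such a point is spanned by the
$e_j(z)$ and by $\sum w_je_j'(z)$. So $\hat\t$ is the union of the spaces
$$\Lambda_z=\bigoplus_j\langle e_j(z),e_j'(z)\rangle,\qquad z\in\PP^1,$$
which we call its {\it rulings}.

\begin{prop}\label{scroll}
Let $c=\sum(a_j-1)-1\ge1$. Then $S(a_1,\dots,a_k)$ has $\t\ne\s$, and $\t$ has
codimension $c$ and degree $2c+2$. A general point of $\t$ lies on exactly one
ruling.
\end{prop}

\proof The rulings have dimension $2k$ and are not constant, which gives the
codimension. The scroll projects onto $S(3)$ or $S(2,2)$. For these two, $\t$
is a hypersurface while $\s$ fills the space, so $\t\ne\s$. The bundle
$\Lambda^*$ has degree $\sum(2a_j-2)=2c+2$. This number is $\deg\t$ times the
degree of $\PP\Lambda\to\t$, and we conclude by Proposition \ref{bound}.\qed

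\section{Quartics}

\begin{theo}\label{quartic}
Suppose that $\t=\{Q=0\}$ is a quartic hypersurface and $\t\ne\s$. Regard $Q$
as a symmetric $4$-linear form. There is a skew-symmetric form $\o$ on $V$ such
that
\begin{equation}\label{key}
Q(x,x,a,b)=\o(x,a)\,\o(x,b)\qquad\text{for } x\in\hat X,\ a,b\in V,
\end{equation}
and $\o(x,\cdot)$ is an equation of $\hT_x^{(2)}$ for general $x$. The
projection $X_0$ of $X$ from $R=\ker\o$ is subadjoint, and $\t$ is the cone
over $\t(X_0)$.
\end{theo}

\proof {\it The symplectic form.} As in the proof of Proposition \ref{bound},
$2e\le4$, so $\t$ has multiplicity two along $X$. The leading term of $Q$ at a
general $x$ is then $6Q(x,x,\cdot,\cdot)$. By Lemma \ref{square} it is the
square of a linear form whose kernel is $\Sigma_x=\hT_x^{(2)}$. On a small
connected open set $U\subset\hat X$ we can thus write
$Q(x,x,\cdot,\cdot)=\ell_x^2$, with $\ell_x$ holomorphic in $x$.

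For $x,y\in U$ we have $\ell_x(y)^2=Q(x,x,y,y)=\ell_y(x)^2$. Hence
$\ell_x(y)=\epsilon\,\ell_y(x)$ for a fixed sign $\epsilon$. Letting $y$ run
through a basis of $V$ contained in $U$, we see that $\ell_x$ is linear in $x$.
So $\ell_x=\o(x,\cdot)$ for a form $\o$ which is symmetric or skew-symmetric,
and \eqref{key} follows by density.

Along a curve in $U$ we have $\o(x,x')=\o(x,x'')=0$. Differentiating,
$\o(x',x')=0$ and $\o(x,x''')=-\o(x',x'')$. If $\o$ were symmetric, the first
identity would give $\o(x',x'')=0$. Then $x'''$ would lie in
$\hT^{(2)}_x=\hT_{x'}\t$, against Lemma \ref{third}. So $\o$ is skew-symmetric.

\smallskip
{\it The vertex.} For $v=x+y$ with $x,y\in\hat X$, \eqref{key} gives
$$Q(v,v,v,a)=3\,\o(x,y)\,\o(x-y,a).$$
These $v$ are dense in $V$, so the derivatives of $Q$ along $R$ vanish. Thus
$Q$, $\o$ and \eqref{key} descend to $V_0=V/R$, and $\t$ is the cone over
$\t(X_0)$. Since $\s(X_0)=\PP V_0$, we have $2\dim\hat X_0\ge\dim V_0$.

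\smallskip
{\it Homogeneity.} The quadrics $q_{ab}(v)=Q(v,v,a,b)-\o(v,a)\o(v,b)$ vanish on
$X_0$. Let $x$ be {\it any} nonzero point of $\hat X_0$, and let $Z_x$ be the
common kernel of their differentials at $x$. A vector $t\in Z_x$ satisfies
$$2Q(x,t,a,b)=\o(x,a)\o(t,b)+\o(t,a)\o(x,b)\qquad\text{for all } a,b.$$
Taking $a=x$ and using \eqref{key}, we get $3\o(x,t)\o(x,b)=0$, so $\o(x,t)=0$.
Taking $a=t'\in Z_x$, we then get $2Q(x,t,t',b)=\o(t,t')\o(x,b)$. One side is
symmetric in $t,t'$ and the other is skew, so $\o(t,t')=0$.

Hence $Z_x$ is isotropic, and $\dim Z_x\le\frac12\dim V_0\le\dim\hat X_0$. As
$Z_x$ contains the Zariski tangent space, $X_0$ is smooth and $\hT_x=Z_x$ is
Lagrangian. That is, $X_0$ is Legendrian.

We finish as in \cite{buc,lmleg}. The Hamiltonian vector fields of the $q_{ab}$
are linear, and at each $x$ they span $Z_x^\perp=\hT_x$. So $X_0$ is
homogeneous under a connected linear group. The radical of this group acts
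trivially on $X_0$ by Borel's fixed point theorem, so $X_0$ is the closed orbit
in an irreducible module of a semisimple group. By Kostant's theorem its ideal
is generated by quadrics. Finally, by \cite{buc}, a smooth irreducible
nondegenerate Legendrian variety whose ideal is generated by quadrics is
subadjoint.\qed

\section{Higher codimension}

\begin{theo}\label{higher}
If $\t\ne\s$, $c\ge2$ and $\deg\t=2c+2$, then $X$ projects onto a scroll $X_0$
of type III, and $\t$ is the cone over $\t(X_0)$.
\end{theo}

We keep these hypotheses throughout the section. By Proposition \ref{bound},
the inclusion in \eqref{tan} is an equality. So the map $v\mapsto II(v,v)$
dominates $\hT_x^{(2)}/\hT_x$. In other words, for general $x$,
\begin{equation}\label{indep}
\text{a basis of $|II_x|$ is algebraically independent.}
\end{equation}

Let $P$ be a general set of $c-1$ points of $X$. By Proposition \ref{bound},
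the projection $\pi_P$ from $P$ maps $\t$ birationally onto a quartic to which
Theorem \ref{quartic} applies. We obtain a skew form $\o_P$ on $V$ with
$P\subset\ker\o_P$, and a subadjoint variety $X_P\subset\PP(V/\ker\o_P)$ onto
which $X$ projects.

For a general pair $(P,x)$, the hyperplane $\o_P(x,\cdot)=0$ is spanned by
$\hT_x^{(2)}$ and $P$. Its leading form $C_{P,x}\in|III_x|$ is the pull-back of
the cubic of $X_P$ by a surjective linear map. The projection of $X$ from
$\hT_x^{(2)}$ is nondegenerate in $\PP^{c-1}$, so $c-1$ general points of it
span a general hyperplane. Thus $C_{P,x}$ {\it is a general member of}
$|III_x|$.

\subsection{The third fundamental form}

\begin{lemm}\label{cubic}
The cubic $C_{P,x}$ has a square factor. Equivalently, $X_P$ is $S(3)$ or
$S(2,2)$.
\end{lemm}

\proof After projecting from $c-2$ of the points, we may suppose that $c=2$ and
$P=\{p\}$. Then $|III_x|$ has dimension one or two.

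If it has dimension one, $|IV_x|\ne0$. By prolongation, a nonzero member of
$|IV_x|$ has all its derivatives proportional, so it is a fourth power. Then
$|III_x|$ is spanned by a cube.

Suppose that it has dimension two. Its general member is not a cube, so
$X_p\ne S(3)$ and $\o=\o_p$ has rank at least six. Write subscripts for
derivatives of $x(u)$. The identity $\o(x,x_{ij})=0$ holds at all smooth points,
in particular near $p$. Differentiating it twice gives
\begin{gather*}
\o(x_k,x_{ij})+\o(x,x_{ijk})=0,\\
\o(x_{kl},x_{ij})+\o(x_k,x_{ijl})+\o(x_l,x_{ijk})+\o(x,x_{ijkl})=0 .
\end{gather*}
We evaluate these at $p$, which lies in $\ker\o$. The first says that
$\o(\hT_p,\hT_p^{(2)})=0$. So if $H_1,H_2$ are equations of $\hT_p^{(2)}$, we
can write
$$\o(Dx(t),\cdot)=\ell_1(t)H_1+\ell_2(t)H_2 .$$
If both $\ell_i$ were zero, the second identity would make $\hT_p^{(2)}$
isotropic. As it has codimension two, $\o$ would have rank at most four, which
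is not the case.

Now contract all four indices of the second identity with $t$. We find
$\ell_1C_1+\ell_2C_2=0$, where the cubics $C_i=H_i\circ D^3x$ form a basis of
$|III_p|$. Hence $\ell_1,\ell_2$ are independent, and
$$|III_p|=q\cdot\langle\ell_1,\ell_2\rangle$$
for a quadric $q$. Since $p$ is a general point of $X$, the space $|III_x|$ has
this form for general $x$.

It remains to show that $q$ has rank one. Suppose not. For general
$\ell\in\langle\ell_1,\ell_2\rangle$, the cubic $q\ell$ is then reducible with
no square factor. So it comes from $\PP^1\times Q^m$ with $m\ge2$, and $\ell$
is not in the span of the derivatives of $q$. Differentiating $q\ell$ along
$\ker\ell$, we get $\ell r\in|II_x|$ for every derivative $r$ of $q$. By
linearity this holds for $\ell=\ell_1$ and $\ell=\ell_2$. Take two independent
derivatives $r_1,r_2$. Then
$$(\ell_1r_1)(\ell_2r_2)=(\ell_1r_2)(\ell_2r_1)$$
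is a quadratic relation on $|II_x|$. It is not trivial, since $\ell_1r_1$ is
proportional to neither factor on the right. This contradicts \eqref{indep}.\qed

\subsection{Rulings}

\begin{lemm}\label{ruling}
There are a nonconstant rational function $f$ on $X$ and a subbundle
$\Lambda\subset V\otimes\cO_{\PP^1}$ of corank $c+1$, such that
$\hT_x\subset\Lambda_{f(x)}$ for general $x$, and $\PP\Lambda$ maps
birationally onto $\t$.
\end{lemm}

\proof Let $f_P:X\dashrightarrow X_P\to\PP^1$ be the map to the base of the
scroll $X_P$. The multiple factor of $C_{P,x}$ is $df_P$. By Bertini's theorem,
a multiple factor of the general member of $|III_x|$ is fixed. So $\ker df_P$
does not depend on $P$, and neither does the component $Y_x$ through $x$ of the
fiber of $f_P$. Let $\Lambda_x$ be the span of the tangent spaces to $\hat X$
at the general points of $Y_x$.

The image of $\Lambda_x$ lies in a ruling of $\t(X_P)$, which has codimension
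two. So $\Lambda_x$ and $c-1$ general points of $X$ span a subspace of
codimension at least two, and $\Lambda_x$ has codimension at least $c+1$. On
the other hand, the $\Lambda_x$ form an irreducible family with one parameter,
and their union contains a dense subset of $\hat\t$. Hence they have
codimension exactly $c+1$ and sweep out $\hat\t$.

Fix $P$ and put $f=f_P$. Since $\pi_P$ is birational on $\t$, the space
$\PP\Lambda_x$ is the strict transform of the ruling of the cone $\pi_P(\t)$
over $f(x)$. So it depends only on $f(x)$. Birationality follows from the last
assertion of Proposition \ref{scroll}.\qed

\noindent{\em Proof of Theorem \ref{higher}}. The bundle
$\Lambda^\perp\subset V^*\otimes\cO_{\PP^1}$ has rank $c+1$ and degree
$-\deg\t=-(2c+2)$. Write it as $\bigoplus\cO(-d_i)$. The $i$-th summand is
generated by a polynomial $\lambda_i(z)$ of degree $d_i$ with coefficients in
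$V^*$. The form $\lambda_i(f(x))$ vanishes on $\hT_x$. Differentiating
$\langle\lambda_i(f(x)),x\rangle=0$, we find that the polynomial
$\langle\lambda_i(z),x\rangle$ has a double root at $z=f(x)$. As $X$ is
nondegenerate, this forces $d_i\ge2$. Hence every $d_i$ equals $2$, and
$$\lambda_i(z)=\alpha_iz^2-2\beta_iz+\gamma_i,\qquad\text{where }\
\beta_i=f\alpha_i,\ \ \gamma_i=f\beta_i\ \text{ on }\hat X .$$

Regard $V^*$ as a space of functions on $\hat X$. Let $E$ be the span of the
$\alpha_i$ and $\beta_i$, and let $V_0^*=E+fE\subset V^*$. Every nontrivial
linear combination of the two maps $1,f:E\to V_0^*$ is injective. By Kronecker's
normal form for pencils, there are $\mu_1,\dots,\mu_k\in E$ such that
$$V_0^*=\bigoplus_j\langle\mu_j,f\mu_j,\dots,f^{a_j}\mu_j\rangle,\qquad
E=\bigoplus_j\langle\mu_j,f\mu_j,\dots,f^{a_j-1}\mu_j\rangle .$$
Since $E$ is spanned by $E'=E\cap f^{-1}E$ and $fE'$, all $a_j$ are at least
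$2$. So the projection $\bar X$ of $X$ to $\PP V_0$ lies in the smooth scroll
$X_0=S(a_1,\dots,a_k)$, and $\t$ lies in the cone over $\t(X_0)$.

The relations $\beta_i=f\alpha_i$ and $\gamma_i=f\beta_i$ hold on $X_0$ as
well, with $f$ the coordinate on its base. So $\lambda_i(z)$ restricts to
$(z-f)^2\alpha_i$ on $\hat X_0$, and vanishes on the tangent spaces along the
fiber over $z$. Thus the cone over $\t(X_0)$ lies in
$\bigcup\PP\Lambda_z=\t$, and the two are equal. In particular $X_0$ is not a
conic. Finally, $\t(\bar X)=\t(X_0)$ has dimension $2k$, so $\dim\bar X=k$ and
$\bar X=X_0$.\qed

\section{Secant varieties}

We turn to the case $\t=\s$. Two results on secant varieties of codimension
$c\geq1$ will be used, both valid for any irreducible nondegenerate $X$.
Ciliberto and Russo \cite{cr} proved that
\begin{equation}\label{CR}
\deg\s\ge\binom{c+2}{2}.
\end{equation}
Choe and Kwak \cite{ck} proved that, when equality holds, $\s$ is
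arithmetically Cohen--Macaulay and its ideal is generated by cubics, with a
linear resolution.

\subsection{Hypersurfaces}

The following fact is related to the weak form of Bronowski's conjecture
in \cite{ck}. We give a direct proof.

\begin{prop}\label{noquartic}
A secant variety is never a quartic hypersurface.
\end{prop}

\proof Suppose that $\s=\{Q=0\}$. Then $Q(x,x,x,y)=0$ for $x,y\in\hat X$, so
$Q(x,x,x,\cdot)=0$. The differential of $Q$ at $sx+ty$ is therefore
$$12st\,\bigl(s\,Q(x,x,y,\cdot)+t\,Q(y,y,x,\cdot)\bigr).$$
For general $x,y$ it is not identically zero, so by symmetry both forms in
brackets are nonzero. Both vanish on $\hT_x+\hT_y$, which is a hyperplane by
Terracini's lemma. Hence, for a rational function $\rho$,
$$Q(x,x,y,z)=\rho(x,y)\,Q(y,y,x,z).$$
Applying this to the three pairs in a general triple of points of $\hat X$
gives $\rho(x,y)=\rho(x,z)/\rho(y,z)$. Fix a general $z_0$ and put
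$m(x)=\rho(x,z_0)$. Then
$$C(x,y,z)=Q(x,x,y,z)/m(x)$$
is a nonzero symmetric function on $\hat X^3$. It is linear in $y$ and $z$,
hence also in $x$, so it extends to a symmetric trilinear form on $V$. Since
$C(x,x,\cdot)=0$ for $x\in\hat X$, this cubic vanishes on $\s$, which is
absurd.\qed

\subsection{Codimension two}

\begin{prop}\label{sextic}
The varieties of type IV have $\t=\s$, of codimension two and degree six.
Conversely, if $X$ has these properties, it projects onto a variety $X_0$ of
type IV, and $\t$ is the cone over $\t(X_0)$.
\end{prop}

\proof For $\PP^2\times\PP^3$, $\s$ is the variety of $3\times4$ matrices of
rank at most two, of dimension $9$ and degree $6$. The second fundamental form
is $(\alpha,\beta)\mapsto\alpha\otimes\beta$, with image of dimension $4$. By
\eqref{tan}, $\dim\t=9$. At a general point of an irreducible hyperplane
section, the tangent space is given by one linear equation involving both
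$\alpha$ and $\beta$, so the image of $II$ still has dimension $4$. Thus $\t$
has dimension $8$, and $\t=\s$ is a component of a hyperplane section of the
preceding sextic. For $v_2(\PP^3)$, $\t=\s$ has codimension $3$, degree $10$ and
multiplicity $4$ along $X$, so its inner projection has codimension $2$ and
degree at most $6$. In all cases the degree is $6$ by \eqref{CR}.

Conversely, by \cite{ck} and the Hilbert--Burch theorem, the ideal of $\s$ is
generated by the maximal minors of a $3\times4$ matrix $M$ of linear forms.
Like every cubic containing $\s$, these minors are singular along $X$. Suppose
that $M(x)$ has rank two for some $x\in X$. In suitable bases its nonzero
entries are $M_{11}(x)=M_{22}(x)=1$. The differentials of two minors at $x$ are
then $M_{33}$ and $M_{34}$, so these forms are zero. But then $\s$ contains the
linear space $M_{31}=M_{32}=0$, which is impossible.

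Thus $M$ maps $X$ onto a subvariety $X_0\subset\PP^2\times\PP^3$, and $\t=\s$ is
the cone over $\t(X_0)=\s(X_0)$ with vertex $\PP(\ker M)$. Put $n_0=\dim X_0$.
The images of $X_0$ in the two factors are nondegenerate, since otherwise there
would be at most one independent minor.

Take general points $x=a\otimes b$ and $y=a'\otimes b'$ of $\hat X_0$. Since
$\dim\s(X_0)\le2n_0$, the decomposition $x+y$ moves in a one-parameter family of
decompositions of the same matrix. In this family the planes
$\langle a,a'\rangle$ and $\langle b,b'\rangle$ are constant. A decomposition is
determined by $([a],[a'])$, and also by $([b],[b'])$. So one of $[a],[a']$
sweeps out the line joining them, and so does one of $[b],[b']$. The two images
of $X_0$ thus contain their secant lines, and $X_0$ dominates both factors. In
particular $n_0\ge3$.

If $n_0=5$, $X_0=\PP^2\times\PP^3$. If $n_0=4$, the span of $X_0$ has dimension
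$\dim\t(X_0)+2\le10$. Then $X_0$ is a component of a hyperplane section, and is
the whole section since it dominates both factors.

Let $n_0=3$. By Bertini's theorem, the preimage in $X_0$ of a general line of
$\PP^3$ is irreducible. By the above, it maps into a line of $\PP^2$. If a
general point of $\PP^3$ had two preimages, their images in $\PP^2$ would span
a line containing the image of all of $X_0$. So $X_0$ is the graph of a
dominant map $\PP^3\dashrightarrow\PP^2$ which takes general lines into lines.
Restrict this map to a general plane, where it is still dominant. The preimage
of a general line then contains a line and is irreducible. So the map is given
by linear forms, and $X_0$ is the image of $\PP^3$ under the quadrics through a
point.\qed

\subsection{Proof of the main theorem}

If $\t\ne\s$, the inequality is Proposition \ref{bound}, and the cases of
equality are given by Theorems \ref{quartic} and \ref{higher}.

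Let $\t=\s$. If $c=1$ and $\t$ is not a cubic, then $\deg\t\ge5$ by \eqref{CR}
and Proposition \ref{noquartic}. If $c=2$, then $\deg\t\ge6$, and equality is
described by Proposition \ref{sextic}. If $c\ge3$, \eqref{CR} gives
$\deg\t>2c+2$.

Conversely, every variety of the chart gives equality. For type I this is the
theorem of \cite{lm}. For type II, write a point of $\CC^2\otimes\CC^{m+2}$ as a
pair $(v,v')$; then $\t$ is the quartic $q(v)q(v')=q(v,v')^2$, where $q$ is now
the equation of $Q^m$. Types III and IV are Propositions \ref{scroll} and
\ref{sextic}. Passing to a cone changes neither the degree nor the codimension.
Finally, degree four forces $c=1$, and the varieties of the chart with $c=1$
are the subadjoint ones.\qed

\section{Smooth varieties}

Let $X$ be smooth and $Y\subset X$ an irreducible closed subset. Zak's form of
the Fulton--Hansen theorem \cite[Chapter I, Theorem 1.4]{zak} states that the
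union of the tangent spaces to $X$ along $Y$ either has dimension $\dim Y+n$, or
equals the join of $Y$ and $X$. In particular, $\t\ne\s$ implies $\dim\t=2n$.
Moreover, if these tangent spaces lie in a closed set $Z$ which does not
contain $X$, then
\begin{equation}\label{zak}
\dim Z\ge\dim Y+n .
\end{equation}

\begin{theo}\label{smooth}
Let $X$ be smooth, with $\t\ne\s$ and $\deg\t=2c+2$. Then one of the following
holds.
\begin{enumerate}
\item $X$ is $G_w(\BA^3,\BA^6)$, or $\PP^1\times Q^m$ with $m\geq 2$.
\item $\t$ is a cone over the tangential variety of a scroll, whose pencil
induces a morphism $X\to\PP^1$. If its fibers have degree $\delta$, a general
point of $\t$ lies on the tangent spaces at exactly $\delta^2$ points of $X$.
If $\delta=1$, $X$ is a rational normal scroll.
\end{enumerate}
\end{theo}

\proof Let $\pi:V\to V/R$ and $X_0$ be as in the main theorem. Then $X_0$ has
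type I, II or III. Put $n_0=\dim X_0$ and $r=n-n_0$. As $\dim\t=2n$ and
$\dim\t(X_0)=2n_0$, we have $\dim R=2r$.

\smallskip
{\it Types I and II.} We show that $r=0$. Otherwise, the closure of the fiber
of $X$ over a general $y\in X_0$ has dimension $r\geq 1$ and lies in
$\PP(\pi^{-1}(\CC y))$. Let $Y$ be a component of its intersection with the
hyperplane $\PP R$. Then $\dim Y=r-1$.

Let $x\in Y$. By continuity, $\pi(\hT_x)\subset\hT_yX_0$. Also
$\pi(\hT_x)\subset\hat X_0$, because $\pi(x)=0$ and $\hat X_0$ is a closed cone.
As $X_0$ is cut out by quadrics, $\hT_yX_0\cap\hat X_0$ is the cone over a union
of lines through $y$. The directions of these lines lie in the base locus of
$|II_y|$, that is, in the singular locus of the cubic of $X_0$. This cubic is
reduced, so the lines sweep out a set of dimension at most $n_0-2$. The cone
$Z$ over this set, with vertex $\PP R$, does not contain $X$, and
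$$\dim Z\le 2r+n_0-2=\dim Y+n-1 .$$
This contradicts \eqref{zak}. Hence $R=0$ and $X=X_0$.

\smallskip
{\it Type III.} Let $\Lambda_z\subset V$ be the preimages of the rulings of
$\t(X_0)$. They have dimension $2n$, and their intersection is $R$ since all
$a_j\ge2$. Suppose that the pencil $X\dashrightarrow\PP^1$ has a point of
indeterminacy. Then all its members contain a subvariety $Y$ of dimension
$n-2$. The tangent spaces along $Y$ lie in every $\Lambda_z$, hence in $R$. But
$\dim\PP R\le2n-3$, against \eqref{zak}. So the pencil is a morphism.

A general fiber $X_z$ is smooth, of dimension $n-1$ and degree $\delta$. Its
span has dimension at most $2r+n_0-1\le2n-2$. Let $N$ be its normal bundle in a
$\PP^{2n-2}$, and $h$ the hyperplane class. A general point of $\t$ lies on only
one $\Lambda_z$, so the number to be computed is $c_{n-1}(\Lambda_z/\hT X)$ on
$X_z$. The normal bundle of $X_z$ in $X$ is trivial, so the total Chern class of
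$\Lambda_z/\hT X$ is $c(N(-1))/(1-h)$. Its top term is
$$\sum_i c_i(N(-1))\,h^{n-1-i}=c_{n-1}(N)=\delta^2,$$
by the self-intersection formula.

If $\delta=1$, all the fibers are linear spaces, and it remains to see that $X$
is linearly normal. Suppose that it is the isomorphic projection from a point
of a nondegenerate variety $\tilde X$. The map $\t(\tilde X)\to\t$ is finite,
and it is birational because $\delta^2=1$. So $\t(\tilde X)$ has degree $2c+2$
and codimension $c+1$, and differs from $\s(\tilde X)$. This contradicts
Proposition \ref{bound}.\qed

\begin{coro}
Let $X$ be a smooth variety with no morphism onto $\PP^1$. Then $\t(X)$ has
degree four if and only if $X$ is one of the four varieties
$G_w(\BA^3,\BA^6)$.
\end{coro}

\proof If $\deg\t=4$, the main theorem gives $c=1$ and $\t\ne\s$, so Theorem
\ref{smooth} applies. The varieties it allows all map onto $\PP^1$, except for
the $G_w(\BA^3,\BA^6)$, which have Picard number one and dimension greater than
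one.\qed

\rem Fibers of degree $\delta>1$ do occur, for the Roth surfaces in the cones
$S(0,0,a)$, $a\ge3$, see \cite{ilic}. We do not list the smooth varieties with
$\delta>1$.

\medskip
The main theorem leaves out the cubic hypersurfaces, for which $\t=\s$ by
Proposition \ref{bound}. They include the secant varieties of the Severi
varieties, that is, of the second row of the magic square.

\medskip\noindent{\bf Problem}. {\em Determine the cubic hypersurfaces which
are tangential varieties.}

\end{document}
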